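\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Pt}{\widetilde{\mathbb{P}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\LB}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hy}{\mathcal{H}}

\title{Spectral dimension of Liouville quantum gravity\\ in the critical phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spectral dimension of $2d$-Liouville quantum gravity at $\gamma=2$, the case left open by Rhodes and Vargas. It is at least $2$ at every point of the state space. It equals $2$ outside a set of zero Liouville measure and zero Hausdorff dimension. The exceptional set is not polar: in every time interval, the critical Liouville Brownian motion visits points of every spectral dimension in $[2,\infty]$. In fact, every completely monotone function that dominates $t^{-1}\ln^3(1/t)$ is the short time equivalent of the on-diagonal heat kernel at some point of the trajectory.
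\end{abstract}

{\footnotesize\noindent{\bf Key words or phrases:} Liouville quantum gravity, critical Gaussian multiplicative chaos, Liouville Brownian motion, heat kernel, spectral dimension.}

\tableofcontents

\section{Introduction}
In Polyakov's approach to two dimensional gravity \cite{Pol}, a surface coupled to conformal matter carries a random metric
$$g(z)=e^{\gamma X(z)}dz^2,$$
where $X$ is a free field and $\gamma\in(0,2]$ is fixed by the central charge of the matter. The endpoint $\gamma=2$ corresponds to central charge $1$, and the word \emph{critical} will always refer to this value. There the volume form needs an additional logarithmic renormalization \cite{DRSV1,DRSV2}, and it is carried by a set of Hausdorff dimension zero.

One way to probe this geometry is to run its diffusion, the Liouville Brownian motion \cite{GRV}, and to observe the heat kernel $\p_t(x,y)$ at short times. The spectral dimension at $x$ is
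\begin{equation}\label{def:ds}
d_S(x)=2\lim_{t\to0}\frac{\ln\p_t(x,x)}{-\ln t}.
\end{equation}
We write $\underline d_S(x)$ and $\overline d_S(x)$ for the lower and upper limits. Ambj\o rn et al.\ \cite{amb} predicted the value $2$. For $\gamma<2$, Rhodes and Vargas \cite{RV} confirmed this in an integrated form: almost surely, for \emph{every} $x$ and every $\lambda>0$,
\begin{equation}\label{RV}
\int_0^\infty e^{-\lambda t}t^\alpha\p_t(x,x)\,dt\quad\text{is finite for }\alpha>0\text{ and infinite for }\alpha=0.
\end{equation}
The heat kernel was then shown to be continuous \cite{AK,MRVZ}. Andres and Kajino \cite{AK} obtained the limit \eqref{def:ds} at almost every point for the Liouville measure, and Berestycki and Wong \cite{BW} proved a Weyl law. All these results require $\gamma<2$.

The critical diffusion was constructed by Rhodes and Vargas in \cite{RVc}. They left its spectral dimension open, because the continuity on which their method rests is not available \cite[Remark 4.31]{RVc}. Wong \cite{W26} recently showed that tiny discs of large mass put $0$ in the essential spectrum of the critical generator. In particular the eigenfunction expansions used for $\gamma<2$ are lost.

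We settle the critical case. Both \eqref{RV} and $d_S(x)=2$ hold outside a set of zero Liouville measure and zero Hausdorff dimension. One would like to remove this set, as in \cite{RV}, or at least to show that it is polar, so that the diffusion does not see it. We prove that neither is possible, and we find exactly which values occur. The pair $(\underline d_S(x),\overline d_S(x))$ ranges over all $(a,b)$ with $2\le a\le b\le\infty$, and each pair occurs on the trajectory.

Our upper bounds come from Dynkin's formula and the spectral theorem. The lower bound combines the usual Cauchy--Schwarz argument (see \cite{AK}) with a covering of the plane adapted to the starting point. The exceptional points are built from heavy discs like those of \cite{W26}. We tune their mass and their distance to the trajectory with the help of Wong's tail asymptotics \cite{W19} and of a truncated second moment argument in the spirit of Bramson \cite{Br}.

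\section{Warm-up: a single trap}
This section is heuristic and is not used in the proofs. Consider a disc of radius $e^{-L}$ and mass $m$ in light surroundings. It holds the diffusion for a time close to exponential, with rate $\pi/(mL)$. A particle started at distance $e^{-\sigma}$ from the disc falls into it with probability about $\sigma/L$. The disc should therefore add to $\p_t(x,x)$ the term
$$we^{-\lambda t},\qquad\text{where}\quad\lambda=\frac{\pi}{mL},\quad w=\frac{\sigma^2}{mL^2}.$$
Fixing $\lambda$ and $w$ forces $m\asymp1/L$ and $\sigma\asymp\sqrt L$. For $\gamma<2$ there are no such discs when $L$ is large. For $\gamma=2$ there are about $\sqrt L$ of them with depth between $L$ and $2L$. A Brownian path comes within $e^{-\sigma}$ of a given one with probability about $1/\sigma$. Each doubling of $L$ thus gives the path a fixed chance of passing by a trap with the prescribed $\lambda$ and $w$. By nesting such encounters, one can hope to add any sum of exponentials to the heat kernel.

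\section{Critical $2d$-Liouville quantum gravity}
As in \cite{RV}, let $X$ be the whole plane massive free field, with covariance $\int_0^\infty e^{-m_0^2u/2-|x-y|^2/(2u)}\frac{du}{2u}$. Let $X^\epsilon$ be its convolution with a smooth mollifier at scale $\epsilon$. The critical Liouville measure is the limit in probability
\begin{equation}\label{def:M}
M(dx)=\lim_{\epsilon\to0}\sqrt{\ln(1/\epsilon)}\,e^{2X^\epsilon(x)-2\E[X^\epsilon(x)^2]}\,dx .
\end{equation}
It is atomless, has full support, and is a constant multiple of the derivative martingale \cite{DRSV1,DRSV2,JSW,Lac}. We set
$$k_{x,r}(y)=\frac1\pi\ln_+\frac{r}{|x-y|},\qquad \St=\Big\{x\in\R^2:\int k_{x,1}\,dM<\infty\Big\}.$$

We take the following almost sure facts from \cite{RVc} and from the theory of time changes \cite[Chapters 5 and 6]{FOT}. The complement of $\St$ is polar and $M$-negligible. The measure $M$ is the Revuz measure of an additive functional $F$ of the planar Brownian motion $B$. For $x\in\St$, the map $F$ is $\Pb^x$-almost surely an increasing homeomorphism of $\R_+$. (The starting point only matters near time $0$, and the mean of $F$ at the exit time of $B(x,r)$ is $\int k_{x,r}\,dM$.) The Liouville Brownian motion $\LB_t=B_{F^{-1}(t)}$ is an $M$-symmetric diffusion on $\St$. Its Dirichlet form is
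$$\En(f)=\frac12\int|\nabla f|^2\,dx,$$
defined on the quasi-continuous $f\in H^1_{loc}\cap L^2(M)$ for which this integral is finite. We write $P_t=e^{-tH}$ for the semigroup, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(M)$.

For $x\in\St$, let $\p_t(x,\cdot)$ be the density of the law of $\LB_t$ with respect to $M$. We give the diagonal the value dictated by symmetry and the Chapman--Kolmogorov equation:
\begin{equation}\label{def:p}
\p_{2t}(x,x)=\int\p_t(x,y)^2M(dy)=\sup\big\{(P_th(x))^2:h\text{ bounded},\ \|h\|\le1\big\}.
\end{equation}
The last expression makes sense in $(0,\infty]$ without reference to a density, and it is nonincreasing in $t$.

\subsection{Green function decomposition}
For a compactly supported measure $\nu$, put $U^\nu(z)=\frac1\pi\int\ln\frac1{|z-y|}\nu(dy)$ and $I(\nu)=\int U^\nu d\nu$. Let $\omega_{x,r}$ be the uniform probability measure on $\partial B(x,r)$.

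If $D$ is a closed disc and $a$ is large, the set
\begin{equation}\label{setA}
A=\Big\{z\in D:\int_Dk_{z,1}\,dM\le a\Big\}
\end{equation}
is compact and has positive mass. Moreover $\int_Ak_{z,1}\,dM$ is bounded over $z\in\R^2$, as one sees by comparing $z$ with the nearest point of $A$. Let $\nu_0=M|_A/M(A)$. For a probability measure $\nu$ of finite energy we have the classical bound $|\nu(f)-\nu_0(f)|^2\le I(\nu-\nu_0)\En(f)$. Hence, when $\nu$ is supported in a given bounded set,
\begin{equation}\label{energy}
|\nu(f)|\le\big((I(\nu)+C)\,\En(f)\big)^{1/2}+C\|f\|.
\end{equation}
The spectral theorem gives
\begin{equation}\label{spec}
\|HP_tf\|\le\|f\|/t,\qquad\|HP_tf\|^2\le\En(f)/t,\qquad\En(P_tf)\le\|f\|^2/t.
\end{equation}

\begin{lemma}\label{lem:dec}
Let $x\in\St$ and $r\le1$. Assume that $k_{x,r}=\sum_if_i$, where $f_i\in L^2(M)$ and $\sum_i\int|f_i|\,dM<\infty$. Assume also that $\sum_iHP_tf_i$ converges in $L^2(M)$ for every $t>0$. Then, for $t\le1$,
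$$\Big|\p_{2t}(x,x)^{1/2}-\big\|\textstyle\sum_iHP_tf_i\big\|\Big|\le C\Big(\dfrac{1+\ln(1/r)}{t}\Big)^{1/2},$$
where $C$ is locally bounded in $x$ and does not depend on $r$, $t$ or $(f_i)$.
\end{lemma}

\begin{proof}
Take $h\in C_c(\R^2)$ and $\chi\in C_c^\infty(0,\infty)$. The functions $v=\int\chi(t)P_th\,dt$ and $\tilde v=\int\chi'(t)P_th\,dt$ are bounded, and $v=\int_0^\infty e^{-t}P_t(v+\tilde v)\,dt$ on $\St$. So $v$ is quasi-continuous and $Hv=\tilde v$. Dynkin's formula at the exit time of $B(x,r)$ reads
$$v(x)=\int k_{x,r}\,\tilde v\,dM+\omega_{x,r}(v)=\sum_i\langle f_i,Hv\rangle+\omega_{x,r}(v).$$
Since $P_t$ is a contraction, the series $\sum_iHP_tf_i$ converges uniformly on the support of $\chi$. As $\chi$ is arbitrary,
$$P_th(x)=\big\langle\textstyle\sum_iHP_tf_i,h\big\rangle+\omega_{x,r}(P_th)$$
for almost every $t$, hence for all $t>0$ by continuity. By \eqref{energy} and \eqref{spec}, the last term is a linear form in $h$ of norm at most $C((1+\ln(1/r))/t)^{1/2}$. Thus $\p_t(x,\cdot)$ is the element of $L^2(M)$ that represents the right-hand side, and \eqref{def:p} concludes.
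\end{proof}

\subsection{Spectral dimension}
Let $\St_0\subset\St$ be the set of points $x$ such that, for every $\theta<1/2$, one has $M(B(x,e^{-s}))\le e^{-s^\theta}$ for all large $s$. Here is our main result.

\begin{theorem}\label{main}
Let $\gamma=2$. The following statements hold almost surely in $X$.
\begin{enumerate}
\item For every bounded set $K$ and every $\epsilon>0$, we have $\inf_{x\in K\cap\St}\p_t(x,x)\ge t^{-1+\epsilon}$ for all small $t$.
\item The complement of $\St_0$ has zero $M$-measure and zero Hausdorff dimension. For all $x\in\St_0$ and $\epsilon>0$, we have $\p_t(x,x)\le t^{-1}\ln^{2+\epsilon}(1/t)$ for all small $t$. At every $x\in\St_0$, we have $d_S(x)=2$ and \eqref{RV} holds.
\item From every starting point in $\St$, almost every trajectory of $\LB$ has the following property. Let $\phi$ be any completely monotone function on $(0,\infty)$ such that $t\phi(t)/\ln^3(1/t)\to\infty$ as $t\to0$. Then in every open time interval the trajectory visits a point $x\in\St$ such that
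$$\p_t(x,x)\sim\phi(t)\quad\text{as }t\to0.$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Almost surely, the range of $x\mapsto(\underline d_S(x),\overline d_S(x))$ on $\St$ is exactly $\{(a,b):2\le a\le b\le\infty\}$. Each value is taken on a dense non-polar set.
\end{corollary}

\begin{remark}
Taking $\phi(t)=e^{1/t}$ gives a non-polar set on which the integral \eqref{RV} diverges for every $\alpha$. Complete monotonicity is a natural condition, since a finite function $t\mapsto\p_t(x,x)$ always has this property. We do not claim that the logarithmic powers $2$ and $3$ are optimal.
\end{remark}

The proof rests on three properties of $M$, which we state now and prove in Section \ref{sec:proofs}.

\begin{proposition}\label{prop:vol}
Almost surely, $M(\R^2\setminus\St_0)=0$.
\end{proposition}

Say that a set $D$ is \emph{$(\eta,\Lambda)$-shielded from $x$} if the following holds. There is an open annulus with ratio of radii $2$ whose complement contains $x$ and $D$ in different components. There is also a compactly supported probability measure $\nu=fM$ such that
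$$f\le\Lambda,\qquad\sup_{\R^2}|U^\nu-U^\omega|\le\eta,$$
where $\omega$ is the uniform probability measure on the boundary circle on the side of $x$.

\begin{proposition}\label{prop:cover}
Let $K$ be bounded and $\epsilon\in(0,1)$. Almost surely there is $N<\infty$ such that the following holds for all large integers $\ell$, with $t=e^{-\ell}$. For every $x\in K$, the plane is covered by a set of mass at most $Nt$ and by at most $N$ sets that are $(\ell^{-1/2},Nt^{-1-4\epsilon})$-shielded from $x$.
\end{proposition}

Put $\Theta(u)=\exp\big((\ln_+\frac1u)^{2/5}\big)$. For $\lambda,w>0$ and $\eta\in(0,1/2)$, say that $x'$ is a \emph{$(\lambda,w,\eta)$-neighbour of $x$} if there are $r\le\eta$, a disc $b=B(y,e^{-L})$ and a compact set $b'\subset b$ with the following properties. Both $x'$ and $y$ lie in $B(x,r/2)$ and, with $m=M(b)$ and $\sigma=\ln\frac1{|x'-y|}$,
\begin{itemize}
\item[(N1)] $L\ge1/\eta$, and the ratios $\pi/(\lambda mL)$ and $\sigma^2/(wmL^2)$ lie in $[e^{-\eta},e^\eta]$;
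\item[(N2)] $M(b')\ge e^{-\eta}m$ and $\iint_{b'\times b'}\ln\frac1{|z-z'|}\,M(dz)M(dz')\le e^\eta Lm^2$;
\item[(N3)] $\int_{B(x,r)\setminus b}\Theta(|z-x'|)\,M(dz)\le\eta$.
\end{itemize}
This relation is analytic in $(M,x,x')$, hence universally measurable.

\begin{proposition}\label{prop:trap}
Almost surely, for Lebesgue almost every $x$, the following holds $\Pb^x$-almost surely. For all $\lambda,w,\eta$ and $\epsilon>0$, the set of times $s\le\epsilon$ at which $B_s$ is a $(\lambda,w,\eta)$-neighbour of $x$ has positive Lebesgue measure.
\end{proposition}

\noindent{\it Proof of Theorem \ref{main}.}

\medskip\noindent\emph{Step one: the lower bound.} Let $D$ be $(\eta,\Lambda)$-shielded from $x\in\St$, and let $\omega'$ be the uniform probability measure on the other boundary circle. The function $U^{\omega'}-U^\omega$ attains its minimum at $x$ and exceeds this minimum by $\frac{\ln2}\pi$ on $D$. So the bounded function $\Phi=U^{\omega'}-U^\nu$ satisfies
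$$\Phi-\Phi(x)\ge\tfrac{\ln2}{\pi}\ind_D-2\eta.$$
The process $U^\nu(B_s)+\int_0^sf(B)\,dF$ is a right-continuous martingale, and $U^{\omega'}(B_s)$ is a supermartingale. Stopping at time $F^{-1}(t)$ gives, for every $t'\le t$,
$$\frac{\ln2}{\pi}\,\Pb^x(\LB_t\in D)\le2\eta+\int_0^tP_uf(x)\,du\le2\eta+\Lambda t'+t\big(\Lambda\,\p_{2t'}(x,x)\big)^{1/2}.$$
Here we used \eqref{def:p} and $\|f\|^2\le\Lambda$. Similarly $\Pb^x(\LB_t\in A)\le(M(A)\p_{2t'}(x,x))^{1/2}$ for any Borel set $A$. Choose $t'=t^{1+5\epsilon}$ and sum over the covering of Proposition \ref{prop:cover}. Uniformly in $x\in K\cap\St$, we get
$$1\le o(1)+Ct^{1/2-2\epsilon}\,\p_{2t'}(x,x)^{1/2}.$$
This holds along $t=e^{-\ell}$. Since $\epsilon$ is arbitrary and $\p_t(x,x)$ is monotone in $t$, item 1 follows.

\medskip\noindent\emph{Step two: typical points.} If $x\notin\St_0$, then $M(B(x,e^{-n}))\ge e^{-\sqrt n}$ for infinitely many integers $n$. In a bounded set, the points satisfying this inequality for a given $n$ are covered by $Ce^{\sqrt n}$ discs of radius $2e^{-n}$. So $\R^2\setminus\St_0$ has Hausdorff dimension $0$. It is $M$-negligible by Proposition \ref{prop:vol}.

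Let $x\in\St_0$, $\theta<1/2$ and $s=(\ln\frac1t)^{1/\theta}$. For small $t$,
$$\|k_{x,e^{-s}}\|^2=\frac2{\pi^2}\int_s^\infty(u-s)M(B(x,e^{-u}))\,du\le e^{-s^\theta}=t.$$
Lemma \ref{lem:dec}, with a single term, and \eqref{spec} give $\p_{2t}(x,x)\le Cs/t$. This is the announced upper bound. It gives $d_S(x)=2$ by item 1, and it gives \eqref{RV} for $\alpha>0$.

For $\alpha=0$, take $g_n=\min(k_{x,1}/n,1)$. Then $g_n(x)=1$, $\En(g_n)=1/n$ and $\|g_n\|\to0$. We have
$$|\partial_tP_tg_n(x)|\le\p_t(x,x)^{1/2}\|HP_{t/2}g_n\|,\qquad\int_0^\infty\|HP_{t/2}g_n\|^2dt=\En(g_n).$$
Therefore $1\le\p_2(x,x)^{1/2}\|g_n\|+\big(\frac1n\int_0^1\p_t(x,x)dt\big)^{1/2}$. Letting $n\to\infty$ shows that the integral is infinite. This proves item 2.

\medskip\noindent\emph{Step three: a trap carries an approximate eigenfunction.} Fix $x,\lambda,w$, and consider any sequence of $(\lambda,w,\eta)$-neighbours of $x$ with $\eta\to0$. By (N1), $m\asymp1/L$ and $\sigma\asymp\sqrt L$. Define
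$$g(z)=\min\Big(1,\frac{\ln_+(e^{-2\sigma}/|z-y|)}{L-2\sigma}\Big),\qquad v=\frac\sigma\pi\,g,$$
and let $\Pi$ be the spectral projector of $H$ on $[\lambda-\frac13,\lambda+\frac13]$. We claim that
\begin{equation}\label{weyl}
\|H\Pi v\|^2\to w,\qquad\En(v-\Pi v)\to0.
\end{equation}

The function $g$ equals $1$ on $b$, vanishes outside $B(y,e^{-2\sigma})$, and has energy $\pi/(L-2\sigma)$. By (N3),
\begin{equation}\label{collar}
M\big(B(y,e^{-2\sigma})\setminus b\big)\le1/\Theta(2e^{-\sigma})=o(m).
\end{equation}
So $\varphi=g/\sqrt m$ satisfies $\|\varphi\|\to1$, $\En(\varphi)\to\lambda$ and $\|\varphi-\ind_{b'}/\sqrt m\|\to0$. Apply \eqref{energy} to $M|_{b'}/M(b')$, whose energy is at most $e^{3\eta}L/\pi$ by (N2). Uniformly in $f$,
$$|\langle\varphi,f\rangle|\le(\lambda^{-1/2}+o(1))\,\En(f)^{1/2}+o(1)\|f\|.$$
Take $f=(H+u)^{-1}\varphi$ with $u>0$ fixed. Since $\En(f)\le\langle\varphi,f\rangle$, we get
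$$\limsup\,\langle\varphi,(H+u)^{-1}\varphi\rangle\le1/\lambda.$$
The spectral measures of $\varphi$ are tight. Any limit point $\varsigma$ is thus a probability measure with $\int\zeta\,\varsigma(d\zeta)\le\lambda$ and $\int\zeta^{-1}\varsigma(d\zeta)\le1/\lambda$. This forces $\varsigma=\delta_\lambda$. Hence $\|H\Pi\varphi\|\to\lambda$ and $\En(\Pi\varphi)\to\lambda$, and therefore $\En(\varphi-\Pi\varphi)\to0$. As $v=(\sigma\sqrt m/\pi)\varphi$ and $\lambda^2\sigma^2m/\pi^2\to w$, the claim follows.

\medskip\noindent\emph{Step four: nesting the traps.} Let $\mathcal T$ be the set of times $s$ such that $\Theta(|\cdot-B_s|)$ is locally $M$-integrable and the path $B_{s+\cdot}$ satisfies the conclusion of Proposition \ref{prop:trap} with $x=B_s$. By Fubini's theorem and the Markov property, $\mathcal T$ almost surely has full measure. Fix such a path. The rest of the argument is deterministic. Since $F$ is a homeomorphism, we may work with a time interval for $B$.

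Write $\phi(t)=\int_{[0,\infty)}e^{-\zeta t}\varrho(d\zeta)$ and set $w_i=1+\varrho([i-1,i))$ for $i\ge1$. Then
\begin{equation}\label{discrete}
\sum_{i\ge1}w_ie^{-it}\text{ is finite for }t>0\text{ and is equivalent to }\phi(t)\text{ as }t\to0.
\end{equation}
Choose times $s_0<s_1<\cdots$ in $\mathcal T$, converging inside the given interval, such that $x_i=B_{s_i}$ is an $(i,w_i,\eta_i)$-neighbour of $x_{i-1}$. The objects of step three now carry the index $i$. Put
$$J_i=\int_{B(x_0,2)\setminus(b_1\cup\dots\cup b_i)}\Theta(|z-x_i|)\,M(dz),$$
so that $J_0<\infty$. At stage $i$ we take $\eta_i\le2^{-i}$ so small that:
\begin{itemize}
\item[(a)] $\sigma_i\ge10$, and $\eta_i\le2^{-i}e^{-2\sigma_j}$ for $1\le j<i$;
\item[(b)] $\sigma_im_i+\sigma_i/L_i\le4^{-i}$ and $\int g_i\,dM\le2m_i$;
\item[(c)] $\En(v_i-\Pi_iv_i)\le4^{-i}$ and $\big|\|H\Pi_iv_i\|^2/w_i-1\big|\le2^{-i}$;
\item[(d)] $J_i\le J_{i-1}+2^{-i}$.
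\end{itemize}
Conditions (a)--(c) can be met by (N1), \eqref{collar} and \eqref{weyl}. For (d), the disc $B(x_{i-1},r_i)$ contributes at most $\eta_i$ by (N3). Outside this disc $\Theta(|z-x_i|)\le C\Theta(|z-x_{i-1}|)$, so dominated convergence applies as $\eta_i\to0$.

Let $x=\lim x_i$, which is a point of the trajectory. By (a), $|x-x_i|\le e^{-2\sigma_i}$ and $\sigma_{i+1}\ge2\sigma_i$. Thus
$$\ln\frac1{|z-x|}=\sigma_i+O(e^{-\sigma_i})\quad\text{on the support of }g_i,$$
and these supports are disjoint. By (d) and Fatou's lemma,
\begin{equation}\label{back}
\int_{B(x,1)\setminus\bigcup_ib_i}\Theta(|z-x|)\,M(dz)<\infty.
\end{equation}
Together with (b), this shows that $x\in\St$.

Let $t$ be small, $s=\ln^3(1/t)$ and $r=e^{-s}$. Decompose
$$k_{x,r}=f_0+\sum_{i\ge1}f_i,\qquad f_i=\frac{(\sigma_i-s)_+}{\pi}\,g_i\quad(i\ge1).$$
By (b), $\sum_i\int|f_i|\,dM<\infty$. The function $f_0$ vanishes outside $B(x,2r)$. It is $O(e^{-\sigma_i})$ on $b_i$, and it is at most $1+k_{x,1}$ in absolute value elsewhere. By \eqref{back},
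$$\|f_0\|^2\le Ce^{-2s}+C\sup_{u\ge s-1}u^2e^{-u^{2/5}}\le t,$$
so $\|HP_tf_0\|\le t^{-1/2}$. For $i\ge1$ write
$$f_i=\Pi_iv_i+(v_i-\Pi_iv_i)-\frac{\min(\sigma_i,s)}{\pi}\,g_i.$$
By (c), the second term has energy at most $4^{-i}$. By (b), the third has energy at most $Cs\sigma_i/L_i\le Cs4^{-i}$. So by \eqref{spec}, the images of all these terms under $HP_t$ have total norm $O(\sqrt{s/t})$.

The vectors $HP_t\Pi_iv_i$ are orthogonal, because their spectral windows are disjoint. By (c),
$$\|HP_t\Pi_iv_i\|^2=w_ie^{-2it}\,e^{O(t)}\,(1+O(2^{-i})).$$
The same bounds, with $s$ fixed, show that the series in Lemma \ref{lem:dec} converges at every positive time. That lemma and \eqref{discrete} now give
$$\p_{2t}(x,x)^{1/2}=(1+o(1))\,\phi(2t)^{1/2}+O\big(t^{-1/2}\ln^{3/2}(1/t)\big).$$
The error term is negligible by the assumption on $\phi$. This proves item 3.\qed

\medskip\noindent{\it Proof of Corollary \ref{cor}.} Item 1 gives $\underline d_S\ge2$. For $2\le a<\infty$ and $b\ge a$, apply item 3 to
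$$\phi(t)=\int_1^\infty e^{-\zeta t}\zeta^{a/2-1}\ln^4\zeta\,d\zeta+\sum_{j\ge1}\zeta_j^{\min(b,j)/2}e^{-\zeta_jt},$$
where $\zeta_j$ increases fast enough. The integral is $t^{-a/2+o(1)}$. The series is $O(1/t)$ at $t=\zeta_j^{-1/2}$, is at least $e^{-1}t^{-\min(b,j)/2}$ at $t=1/\zeta_j$, and is always $O(t^{-b/2})$ when $b<\infty$. For $a=\infty$, take $\phi(t)=e^{1/t}$. Each level set is visited in every time interval, so it is dense and non-polar.\qed

\section{Proofs of the intermediate propositions}\label{sec:proofs}
\subsection{Reminder about star scale invariant fields}
Let $\kappa\ge0$ be smooth, radial, positive definite and supported in $B(0,1/2)$, with $\kappa(0)=1$. Let $X_s(y)$ be the centered Gaussian field with covariance $\int_0^{s\wedge s'}\kappa(e^u(y-y'))\,du$. Denote by $(\F_s)$ its filtration and put $V_s(y)=2s-X_s(y)$. The critical chaos of $X_\infty$ is
$$\mu(dy)=\lim_{s\to\infty}\sqrt s\,e^{2s-2V_s(y)}dy,$$
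and it is also given by the construction \eqref{def:M} \cite{DRSV2,Lac}.

The spectral densities of $X$ and $X_\infty$ are $2\pi/(m_0^2+|\xi|^2)$ and $|\xi|^{-2}\int_0^{|\xi|}u\hat\kappa(u)du$. They are bounded and differ by $O(|\xi|^{-4})$. Splitting off their minimum couples the two fields so that $X-X_\infty$ is continuous (a simple case of the decomposition in \cite{JSW}). Then $M$ has a continuous positive density with respect to $\mu$.

Such a density does not affect Proposition \ref{prop:vol}. Nor does it affect Proposition \ref{prop:trap}, since it is nearly constant near $x$ and all the parameters are allowed. In Proposition \ref{prop:cover} it only changes $N$, because the light set and the measures $\nu$ that we construct stay in a fixed bounded set. \emph{It therefore suffices to prove the three propositions for $\mu$.} We work inside a fixed large disc $B(0,R)$, and constants may depend on $R$.

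We use two known facts. The first is the scaling relation
$$\mu(dy)=e^{-2V_s(y)}\mu_s(dy),$$
where $\mu_s$ is built locally from the increments $(X_u-X_s)_{u\ge s}$ and $\mu_s(z+e^{-s}\,\cdot)$ has the law of $\mu$. These increments are independent of $\F_s$, and their restrictions to sets at mutual distance at least $e^{-s}$ are independent. The second is Wong's theorem \cite{W19}: there is a constant $c_*>0$ such that, for every disc or annulus $D$,
\begin{equation}\label{tail}
\Pb(\mu(D)>v)\sim c_*|D|/v\qquad\text{as }v\to\infty.
\end{equation}
In particular $\Pb(\mu(D)\ge v)\le C_D/v$ for all $v>0$, and $\E[\mu(D)^{1/2}]<\infty$.

As in \cite{DRSV1}, let $\Pt_{z,s}$ be the probability measure with density $e^{2s-2V_s(z)}$. It shifts $X_u(y)$ by $2\int_0^{u\wedge s}\kappa(e^{u'}(y-z))du'$ and makes $(V_u(z))_{u\le s}$ a standard Brownian motion. Put
$$O_s(z)=400\,e^{-s}\sup_{B(z,200e^{-s})}|\nabla V_s|,$$
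which bounds the oscillation of $V_s$ on $B(z,200e^{-s})$. Under $\Pb$ and under every $\Pt_{z,s'}$, this variable has Gaussian tails, uniformly in all parameters. Indeed, the derivatives of $X_s(z+e^{-s}\cdot)$ have bounded variances and those of the shift are bounded.

By H\"older's inequality, for every event $\A$ and every $q\in(0,1)$,
\begin{equation}\label{tilt}
\E\Big[\sup_{B(z,200e^{-s})}e^{-2V_s};\A\Big]\le C_q\,e^{-2s}\,\Pt_{z,s}(\A)^q.
\end{equation}
If $D\subset B(z,2e^{-s})$ and $\mu_s(D)$ is independent of $(\F_s,\A)$, then \eqref{tail} and \eqref{tilt} give
\begin{equation}\label{heavy}
\Pb(\mu(D)\ge v,\ \A)\le C_q\,v^{-1}e^{-2s}\,\Pt_{z,s}(\A)^q.
\end{equation}
We also use the ballot estimate. A Brownian motion or a centered Gaussian walk started at $v\ge0$ stays nonnegative up to time $u$ with probability at most $C(1+v)/\sqrt{1+u}$.

\subsection{Volume of small discs}
\noindent{\it Proof of Proposition \ref{prop:vol}.} For $a\ge1$, let $\mathcal G_a$ be the event that $V_n\ge-a-\ln(1+n)$ on $B(0,R)$ for all integers $n\ge0$. A union bound with \eqref{tilt} gives $\Pb(\mathcal G_a^c)\le Ce^{-2a}$. Put $\Delta_{a,n}=(a+\ln n)/\sqrt n$. By \eqref{heavy} and the ballot estimate, for $n\ge1$,
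\begin{equation}\label{count}
\Pb\big(\mu(B(z,2e^{-n}))\ge v,\ \mathcal G_a\big)\le C_q\,v^{-1}e^{-2n}\Delta_{a,n}^q.
\end{equation}
Let $D$ be a disc of radius at least $e^{-n}$, and put
$$Y(D,n,v)=\mu\{y\in D:\mu(D\cap B(y,e^{-n}))\ge v\}.$$
Then $Y(D,n,v)\le\sum_zY_z\ind_{\{Y_z\ge v\}}$, where $Y_z=\mu(D\cap B(z,2e^{-n}))$ and $z$ runs over at most $C|D|e^{2n}$ points of $e^{-n}\Z^2$. Integrating \eqref{count}, we obtain for $v\le v'$
\begin{equation}\label{deep}
\E\big[Y(D,n,v);\ \mathcal G_a,\ \mu(D)\le v'\big]\le C_q\,|D|\,\big(1+\ln(v'/v)\big)\,\Delta_{a,n}^q.
\end{equation}
Take $n=2^j$ and $v=e^{-n^\theta}$ with $\theta<q/2$. The right-hand side is summable in $j$. Apply the Borel--Cantelli lemma to $\mu|_D$, then let $a$ and $v'$ tend to infinity. Non-dyadic scales follow by monotonicity, at the cost of slightly decreasing $\theta$.\qed

\medskip
A union bound in \eqref{count}, with $n=2^j$, $v=n^{-1/3}$ and $q=5/6$, also gives a weak form of the modulus of continuity of \cite{BKNSW,W26}. Almost surely, for large $s$,
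\begin{equation}\label{modulus}
\mu(B(z,e^{-s}))\le s^{-1/4}\qquad\text{for all }z\in B(0,R-1).
\end{equation}

\subsection{Covering of the plane}
Fix $\epsilon\in(0,1)$, and put $t=e^{-\ell}$ and $h=(\frac12+\epsilon)\ell$. A dyadic square $Q$ has center $z_Q$ and side $e^{-s_Q}\le1$. Call it \emph{heavy} if $\mu(Q)\ge t$. Call it \emph{active} if $s_Q\le t^{-5}$ and $\inf_QV_{s_Q}\le h$. By \eqref{modulus}, when $\ell$ is large every heavy square has $s_Q\le t^{-5}$.

\begin{lemma}\label{lem:active}
Almost surely, for large $\ell$, every active square $Q$ has the following property, with $s=s_Q$. Every disc of radius $e^{-s}/\ell$ centered in $B(z_Q,100e^{-s})$ carries a probability measure $f\mu$ such that
$$f\le Ct^{-1-4\epsilon},\qquad\sup_z\int\ln_+\frac{e^{-s}}{|z-y|}\,f(y)\,\mu(dy)\le C\ln\ell.$$
\end{lemma}

\begin{proof}
Put $u=s+3\ln\ell$. Call a disc of radius $e^{-u}$ \emph{good} if it contains a compact set $A$ with $\mu_u(A)\ge1/C_0$ and $\sup_z\int_Ak_{z,e^{-u}}\,d\mu_u\le C_0$. By Proposition \ref{prop:vol} and the construction \eqref{setA}, this has probability at least $1/2$ for a suitable constant $C_0$. Discs centered on $3e^{-u}\Z^2$ are good independently of each other.

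Every disc in the statement contains one of $C\ell^2$ fixed squares of side $e^{-s}/(2\ell)$. Each such square contains at least $\ell^2$ of the lattice discs. Let $\A$ be the event that one of the following happens:
\begin{itemize}
\item one of these squares contains no good disc;
\item $O_s(z_Q)>\epsilon\ell/2$;
\item $V_u-V_s>\epsilon\ell/2$ somewhere in $B(z_Q,101e^{-s})$.
\end{itemize}
The field $X_u-X_s$ has variance $3\ln\ell$, and the region is covered by $C\ell^6$ discs of radius $e^{-u}$ on which its oscillation has Gaussian tails. Hence $\Pt_{z_Q,s}(\A)\le Ct^{100}$. By \eqref{tilt},
$$\Pb(Q\text{ active},\ \A)\le Ce^{2h}e^{-2s}t^{50}.$$
This is summable over the squares with $s_Q\le t^{-5}$ and over $\ell$.

If $Q$ is active and $\A$ fails, then $V_u\le(\frac12+2\epsilon)\ell$ on $B(z_Q,101e^{-s})$. We take $f\mu=\mu_u|_A/\mu_u(A)$ in a good disc, so that $f\le C_0e^{2V_u}$.
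\end{proof}

\begin{lemma}\label{lem:chain}
There is an integer $k=k(\epsilon)$ such that the following holds almost surely for large $\ell$. If $Q_1\supset\dots\supset Q_n$ are squares of successive generations, all heavy and none active, then
$$\sum_{i<n}\min\big(\mu(Q_i\setminus Q_{i+1})/t,\,1\big)\le k.$$
\end{lemma}

\begin{proof}
Put $z=z_{Q_n}$, $s_i=s_{Q_i}$ and $A_i=B(z,4e^{-s_i})\setminus B(z,2e^{-s_i})$. These annuli and the disc $B(z,2e^{-s_n})$ cover $Q_1$. Each of them meets at most $100$ of the sets $Q_j\setminus Q_{j+1}$. Indeed, $A_i$ avoids $Q_i$ and is covered by at most $100$ squares of the same generation as $Q_i$, and the disc is treated likewise.

Let $k'=10^3/\epsilon$ and $\xi_i=V_{s_i}(z)-h$. Since $\min(\cdot,1)$ is subadditive, a chain violating the bound with $k\ge100(k'+1)$ realizes the event
$$\A=\Big\{\xi_i>0\text{ for all }i\le n,\quad\sum_{i\le n}\min(\mu(A_i)/t,1)>k'\Big\}.$$
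The variable $\mu_{s_n}(Q_n)$ is independent of $(\F_{s_n},\A)$. We shall show that $\Pt_{z,s_n}(\A)\le Ct^{100}$. Then \eqref{heavy} gives $\Pb(Q_n\text{ heavy},\A)\le Ce^{-2s_n}t^{49}$. This is summable over $Q_n$, over the $O(t^{-10})$ pairs $(s_1,s_n)$ and over $\ell$, which proves the lemma.

We work under $\Pt_{z,s_n}$. Outside an event of probability $O(t^{100})$, we have $O_{s_i}(z)\le\epsilon\ell/2$ for all $i$. In that case
$$\mu(A_i)/t\le e^{-\epsilon\ell-2\xi_i}Y_i,\qquad\text{where }Y_i=\mu_{s_i}(A_i).$$
The path $V_\cdot(z)$ and the variables $Y_j$, $j\ge i+2$, are determined by $\F_{s_i}$ and by the later increments in $B(z,e^{-s_i})$. So they are independent of $Y_i$. Thus the $Y_i$ of a given parity are i.i.d.\ and independent of the path, and their law has a finite moment of order $1/2$. For $T_i=\min(e^{-\epsilon\ell-2\xi_i}Y_i,1)$, the conditional expectation of $e^{\epsilon\ell T_i/4}$ given the path is at most
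$$1+e^{\epsilon\ell/4}\,\E[T_i\,|\,V_\cdot(z)]\le1+Ce^{-\epsilon\ell/4}e^{-\xi_i}.$$

The sequence $(\xi_i)$ is a centered Gaussian walk. Let $\tau$ be its first entrance time in $(-\infty,0]$. From any starting point, the mean number of visits to $[j,j+1]$ before $\tau$ is at most $C(1+j)$. So the mean of $\sum_{i<\tau}e^{-\xi_i}$ is bounded uniformly in the starting point. Expanding the product and using the Markov property, as in Khas'minskii's lemma, we find that
$$\prod_{i<\tau}\big(1+Ce^{-\epsilon\ell/4}e^{-\xi_i}\big)$$
has mean at most $2$ for large $\ell$. Markov's inequality for each parity now gives $\Pt_{z,s_n}(\A)\le4e^{-\epsilon\ell k'/8}+Ct^{100}\le Ct^{100}$.
\end{proof}

\noindent{\it Proof of Proposition \ref{prop:cover}.} Let $Q$ be active with side $\rho$, and let $\omega$ be the uniform probability measure on a circle of radius $\rho$ or $2\rho$ contained in $B(z_Q,100\rho)$. Place $\ell$ equally spaced points on this circle. Let $\nu$ be the average of the measures that Lemma \ref{lem:active} provides around these points. Its density is at most $Ct^{-1-4\epsilon}$.

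We compare the potential of each of these measures with that of the uniform probability measure on the corresponding arc. At a point at distance $d\ge C\rho/\ell$ from the arc, they differ by at most $C\rho/(\ell d)$. For the boundedly many arcs closer than this, they differ by at most $C\ln\ell$. Averaging, we get
\begin{equation}\label{circle}
\sup|U^\nu-U^\omega|\le C\ell^{-1}\ln\ell\le\ell^{-1/2}.
\end{equation}

Now let $x\in K$. Let $r$ be the smallest side $\rho$ of an active square lying within distance $10\rho$ of $x$. It exists because unit squares are active. By \eqref{circle} for $\partial B(x,r)$, the set $\R^2\setminus B(x,2r)$ is shielded from $x$ with the required parameters. An active square $Q$ of side $\rho<r$ is at distance more than $10\rho$ from $x$. So it is shielded too, by the annulus of center $z_Q$ and radii $\rho$ and $2\rho$.

Cover $B(x,2r)$ by at most $100$ squares of side $r/2$. Subdivide repeatedly every square that is heavy and not active. The process stops, and each final square is either active or not heavy.

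The subdivided squares form a forest whose branches satisfy Lemma \ref{lem:chain}. On a branch, at most $k$ squares have two or more subdivided children. So there are at most $100\cdot4^k$ branches. Every final square is an initial square or a child of a square on some branch. Among the final squares attached to one branch, Lemma \ref{lem:chain} shows that at most $3k+4$ are heavy and that the others have total mass at most $(3k+4)t$. This is the required covering.\qed

\subsection{Traps along the Brownian path}
We first show that a heavy disc is unlikely to owe its mass to much deeper traps.

\begin{lemma}\label{lem:core}
For each $\eta\in(0,1/2)$ there is $\delta>0$ with the following property. Fix $\varepsilon\in(0,1)$ and $\eta'>0$, and put $D=B(0,\varepsilon)$. Let $\mathcal C(A)$ be the event that $A\le\mu(D)\le e^\eta A$ and that some compact $D'\subset D$ satisfies
$$\mu(D')\ge(1-\eta)A,\qquad\sup_{z\in D'}\int_D\ln_+\frac1{|z-z'|}\,\mu(dz')\le\eta LA.$$
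Then, as $L\to\infty$, uniformly for $L^{1/3}\le\ln A\le2\delta\sqrt L$,
$$\Pb(\mathcal C(A))\ge\frac{c\,\eta\,\varepsilon^2}{A},\qquad\Pb\big(\mu(D)\ge A,\ \mu(B(0,3)\setminus D)\ge\eta'A\big)=o(1/A).$$
\end{lemma}

\begin{proof}
By \eqref{tail}, $\Pb(A\le\mu(D)\le e^\eta A)\ge2c\eta\varepsilon^2/A$ for large $A$, with an absolute constant $c$. Put $n_i=2^i\lceil\eta L/10\rceil$. Suppose that $\mu(D)\le2A$ and that $\mu(D\cap B(z,e^{-n_i}))<4^{-i}A$ for all $i\ge0$. Then
$$\int_D\ln_+\frac1{|z-z'|}\,\mu(dz')=\int_0^\infty\mu(D\cap B(z,e^{-s}))\,ds\le4An_0\le\eta LA.$$
The points $z\in D$ that fail this assumption have mass at most $\sum_iY(D,n_i,4^{-i}A)$. Apply \eqref{deep} with $a=\ln A$, $q=1/2$ and $v'=2A$. On $\mathcal G_a\cap\{\mu(D)\le2A\}$, the expectation of this mass is at most
$$C\varepsilon^2\sum_i(1+i)\Delta_{a,n_i}^{1/2}\le C\varepsilon^2\big(\delta^{1/2}\eta^{-1/4}+o(1)\big),$$
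with $C$ independent of $\varepsilon$. Also $\Pb(\mathcal G_a^c)\le CA^{-2}$. Markov's inequality at level $\eta A$ gives the first estimate, for $\delta$ small in terms of $\eta$ only.

For the second estimate, split $B(0,3)\setminus D$ into the annulus of width $e^{-s}$ around $D$ and the rest. By \eqref{tail}, the annulus has mass at least $\eta'A/2$ with probability at most $Ce^{-s}/(\eta'A)$, for large $A$. Given $\F_s$, the masses of $D$ and of the rest are independent. So both exceed $\eta'A/2$ with probability $O(A^{-2})$ for fixed $s$. Let $A\to\infty$, then $s\to\infty$.
\end{proof}

\begin{lemma}\label{lem:unit}
For each $\eta\in(0,1/2)$ there is $c>0$ with the following property. Let $\psi>0$ be a continuous function and let $\lambda,w,L_0>0$. With probability at least $c$ under $\Pb\otimes\Pb^0$, before leaving $B(0,1)$ the path $B$ spends positive time at points $x'\in B(0,1/2)$ of the following kind. There is a disc $b=B(y,e^{-L})$, with $y\in B(0,1/2)$ and $L\ge L_0$, such that {\rm(N1)} and {\rm(N2)} hold for the measure $\psi\mu$, and
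$$\int_{B(0,1)\setminus b}\Theta(|z-x'|)\,\mu(dz)\le1/c.$$
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small, and it is enough to obtain (N1) and (N2) with $O(\eta)$ in place of $\eta$. The constants $c,C$ may depend on $\eta$, but not on $\psi,\lambda,w$. The integer $L$ is large in terms of all the parameters.

Let $\delta$ be given by Lemma \ref{lem:core}. Constants $c_0$ and $N$ will be chosen below, and we put $\varepsilon=\eta/N$. Let $\Gamma_L$ be the set of points of $10e^{-L}\Z^2$ within distance $1/8$ of $(1/4,0)$. For $y\in\Gamma_L$ define
$$m_y=\frac{\pi}{\lambda\psi(y)L},\qquad\sigma_L=\sqrt{\frac{\pi wL}{\lambda}},\qquad A_y=m_ye^{2V_L(y)},\qquad q_y=\frac{e^{-2L}}{m_y\sqrt L}.$$
Put $D_y=B(y,\varepsilon e^{-L})$, $b_y=B(y,3e^{-L})$ and $R_n=B(y,3e^{1-n})\setminus B(y,3e^{-n})$. Let $\Hy_y$ be the intersection of the following four events:
\begin{itemize}
\item[$\mathcal P_y$:] $V_s(y)\ge s^{2/5}-c_0$ for all $s\le L$, and $V_L(y)\le\delta\sqrt L$;
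\item[$\mathcal R_y$:] $O_L(y)\le N$, and $e^{2O_n(y)}\mu_n(R_n)\le Ne^{n^{2/5}/2}$ for all integers $0\le n\le L$;
\item[$\mathcal C_y$:] the measure $\mu_L(y+e^{-L}\cdot)$ satisfies $\mathcal C(A_y)$;
\item[$\mathcal C'_y$:] $\mu_L(b_y\setminus D_y)\le\eta e^{-2N}A_y$.
\end{itemize}
On $\mathcal P_y$, the value $A_y$ is in the range of Lemma \ref{lem:core}. On $\Hy_y$, the oscillation of $V_L$ on $D_y$ is at most $\eta$, and
\begin{equation}\label{onH}
\mu(D_y)=m_ye^{O(\eta)},\qquad\mu(b_y\setminus D_y)\le\eta m_y,\qquad\mu(R_n)\le Ce^{-\frac32n^{2/5}}.
\end{equation}
So (N1) and (N2) hold for $\psi\mu$ with the disc $b_y$, the image of $D'$, and any $x'$ in the annulus $e^{-\sigma_L-1}\le|x'-y|\le e^{-\sigma_L}$.

The average of $\Theta(|z-x'|)$ over $x'$ in this annulus is at most $C\Theta(|z-y|)$. By \eqref{onH} and Markov's inequality, the set $W_y$ of points $x'$ of the annulus with $\int_{B(0,1)\setminus b_y}\Theta(|z-x'|)\mu(dz)\le C$ fills at least half of its area. It remains to show that, with probability at least $c$, the path spends positive time in some $W_y$ for which $\Hy_y$ holds.

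\medskip\noindent\emph{Step one: $\Pb(\Hy_y)\ge cq_y$.} Write $\Pt=\Pt_{y,L}$, and let $Z$ be a three dimensional Bessel process started at $c_0$. By the usual $h$-transform,
$$\Pt(\mathcal P_y)=c_0\,\E\big[Z_L^{-1};\ Z_s\ge s^{2/5}\text{ for }s\le L,\ Z_L\le c_0+\delta\sqrt L\big].$$
As $L\to\infty$, $\Pb(Z_L\le\delta\sqrt L)$ has a positive limit that does not depend on $c_0$. By the Dvoretzky--Erd\H os test, the probability that $Z_s<s^{2/5}$ for some $s$ tends to $0$ as $c_0\to\infty$. We fix $c_0$ large and obtain $\Pt(\mathcal P_y)\ge c/\sqrt L$. The ballot estimate gives $\Pt(\mathcal P_y)\le C/\sqrt L$.

The condition of index $n$ in $\mathcal R_y$ fails with $\Pt$-probability at most $CN^{-1/2}e^{-n^{2/5}/4}$. The indices $n>L/2$ therefore contribute $o(L^{-1/2})$. The condition of index $n\le L/2$ is independent of the increments of $V_\cdot(y)$ after time $n$. By the ballot estimate after time $n$ and the Cauchy--Schwarz inequality, it fails together with $\mathcal P_y$ with probability at most
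$$C(1+\sqrt n)\,N^{-1/4}e^{-n^{2/5}/8}L^{-1/2}.$$
For $O_L(y)$, write $X_L=X_{L/2}+(X_L-X_{L/2})$. The first field contributes at most $e^{-L/2}O_{L/2}(y)$. The second is independent of the path up to time $L/2$. Hence $\Pt(\mathcal P_y,\ O_L(y)>N)\le(Ce^{-cN^2}+o(1))L^{-1/2}$. We can thus fix $N$ so that $\Pt(\mathcal P_y\cap\mathcal R_y)\ge c/\sqrt L$.

The event $\mathcal P_y\cap\mathcal R_y$ is determined by $\F_L$ and by the later increments outside $b_y$. These are independent of $\mu_L|_{D_y}$. Lemma \ref{lem:core}, with $\eta'=\eta e^{-2N}$, gives
\begin{align*}
\Pb(\Hy_y)&\ge c\,\E[A_y^{-1};\mathcal P_y\cap\mathcal R_y]-o(1)\,\E[A_y^{-1};\mathcal P_y]\\
&=\frac{e^{-2L}}{m_y}\big(c\,\Pt(\mathcal P_y\cap\mathcal R_y)-o(1)\,\Pt(\mathcal P_y)\big)\ge cq_y.
\end{align*}

\medskip\noindent\emph{Step two: pairs of traps.} Let $\Hy_y^+\supset\Hy_y$ be the event that $V_s(y)\ge s^{2/5}-c_0$ for all $s\le L$ and that $\mu_L(D_y)\ge A_y$. Use \eqref{tail}, tilt the path after time $n\le L$, and apply the ballot estimate. This gives
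\begin{equation}\label{cond}
\Pb(\Hy_y^+|\F_n)\le\frac{Ce^{2n-2L}}{m_y}\sup_{v\ge n^{2/5}-c_0}\frac{(1+c_0+v)e^{-2v}}{\sqrt{1+L-n}}\le Cq_y\,e^{2n-n^{2/5}}.
\end{equation}
In particular $\Pb(\Hy_y^+)\le Cq_y$.

Let $y\in\Gamma_L$ and $y'\in\Gamma_{L'}$ with $L'\ge L$. If $|y-y'|\ge10e^{-L}$, put $n=\lceil\ln(3/|y-y'|)\rceil\le L$. Then $\Hy_y^+$ and $\Hy_{y'}^+$ are independent given $\F_n$, so \eqref{cond} gives
\begin{equation}\label{pair}
\Pb(\Hy_y\cap\Hy_{y'})\le Cq_yq_{y'}\,e^{2n-n^{2/5}}.
\end{equation}
If $|y-y'|<10e^{-L}$ and $L'\ge4L$, the events $\Hy_y$ and $\Hy_{y'}$ are disjoint. Indeed, by \eqref{onH}, the second one forces
$$\mu(D_y)\le\mu(B(y',11e^{-L}))\le e^{O(\eta)}m_{y'}+Ce^{-L^{2/5}}\le m_y/2.$$

\medskip\noindent\emph{Step three: second moment.} Take $L_j=4^jL_*$ for $1\le j\le J$, with $L_*$ a large integer. Let $\tau$ be the exit time of $B(0,1)$, and put
$$\Xi=\frac1J\sum_{j=1}^J\sum_{y\in\Gamma_{L_j}}\frac{e^{-2L_j}}{q_y}\,\ind_{\Hy_y}\frac{\ind_{W_y}}{|W_y|},\qquad T=\int_0^\tau\Xi(B_s)\,ds.$$
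The Green function of $B(0,1)$ with pole at $0$ is bounded above and below on the support of $\Xi$. So step one gives $\E\,\E^0[T]\ge c$. The Markov property gives
$$\E^0[T^2]\le C\iint\ln\frac1{|z-z'|}\,\Xi(z)\Xi(z')\,dz\,dz'.$$
The uniform law on $W_y$ is at most a constant times the uniform law on $B(y,e^{-\sigma_L})$. By superharmonicity, the average of the logarithm over $W_y\times W_{y'}$ is at most $C\ln\frac1{|y-y'|}$. Its average over $W_y\times W_y$ is at most $C\sigma_L$.

For fixed $y'$, at most $Ce^{2(L-n)}$ points $y\in\Gamma_L$ correspond to a given value of $n$ in \eqref{pair}. Step two therefore yields
$$\E\,\E^0[T^2]\le C\sum_{n\ge1}ne^{-n^{2/5}}+\frac C{J^2}\sum_{j=1}^J\max_{y\in\Gamma_{L_j}}m_y\sqrt{L_j}\,\sigma_{L_j}.$$
The product $m_y\sqrt L\,\sigma_L=\pi^{3/2}w^{1/2}\lambda^{-3/2}/\psi(y)$ is bounded uniformly in $L$. So the last term is at most $1$ when $J$ is large. By the Cauchy--Schwarz inequality, $T>0$ with probability at least $c$.
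\end{proof}

\noindent{\it Proof of Proposition \ref{prop:trap}.} By stationarity and Fubini's theorem, we may take $x=0$. It is enough to treat fixed rational values of $\lambda,w,\eta$. For $r_0>0$, let $\mathcal U$ be the $\Pb^0$-probability that $B$ spends positive time at $(\lambda,w,\eta)$-neighbours of $0$ before leaving $B(0,r_0)$. It is a function of the field.

Given $\F_n$, we have $\mu(e^{-n}\cdot)=\psi_n\mu'$, where $\psi_n(z)=e^{-2V_n(e^{-n}z)}$ is known and $\mu'$ has the law of $\mu$. Apply Lemma \ref{lem:unit} with $\eta/2$ and $\psi_n$, and scale back, taking $r=e^{-n}$. The parameters $L$ and $\sigma$ increase by $n$, which preserves (N1) and (N2) at precision $\eta$ if $L_0$ is large enough. Since $\Theta(e^{-n}u)\le e^{n^{2/5}}\Theta(u)$, the integral in (N3) is at most
$$c^{-1}e^{n^{2/5}}\sup_{B(0,1)}\psi_n.$$
This tends to $0$ almost surely, because $\E[\sup_{B(0,1)}\psi_n]\le Ce^{-2n}$ by \eqref{tilt}.

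Hence almost surely $\E[\mathcal U|\F_n]\ge c$ for all large $n$, where $c$ depends only on $\eta$. By martingale convergence, $\mathcal U\ge c$ almost surely. Letting $r_0\to0$ and applying Blumenthal's zero--one law to $B$ completes the proof.\qed

\end{document}
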